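\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tbar}{\overline{\mathcal{T}}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

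\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim}{Claim}
\newtheorem*{claimone}{Claim 1}
\newtheorem*{claimtwo}{Claim 2}

\newenvironment{subproof}{\begin{proof}[Proof of the claim]}{\end{proof}}
\numberwithin{equation}{section}

\title[Pullback maps and the Thurston boundary]{Pullback maps and the Thurston boundary of Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the pullback map of a Thurston map extends continuously to the Thurston compactification of Teichm\"uller space. With at least five marked points, in finite or infinite degree, this happens only if the pullback map is constant. With four marked points and in finite degree, the only other examples are the $(2,2,2,2)$-maps. In all remaining cases of finite degree, the pullback map has no limit at any boundary point. The proof rests on a general rigidity result: a non-constant holomorphic map between Teichm\"uller spaces that is continuous up to the Thurston boundary is proper, provided that its domain has dimension at least two. If the map is also equivariant under a finite index subgroup of the mapping class group, then it is an isometric embedding.
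\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Thurston theory and the boundary of Teichm\"uller space}

A \emph{Thurston map} of finite degree is a branched covering $f\colon S^2\to S^2$ of degree at least two, together with a finite forward invariant set $A$ that contains the critical values. Pulling back complex structures by $f$ defines a holomorphic self-map $\sigma_{f,A}$ of the Teichm\"uller space $\T_A$ of $S^2-A$, called the \emph{pullback map}. Its fixed points correspond to rational maps with the combinatorics of $f$, and Thurston's characterization of rational maps is proved by studying the orbits of $\sigma_{f,A}$ that escape to infinity \cite{DH93}. Pullback maps are also defined for Thurston maps of infinite degree, which model postsingularly finite transcendental functions; see \cite{HSS09}, \cite{Pro24}, and Section~\ref{subsec: thurston maps}.

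For surface homeomorphisms, Thurston controlled the behavior at infinity by attaching to Teichm\"uller space the sphere of projective measured laminations. The result is a closed ball $\Tbar_A$, the \emph{Thurston compactification}. Mapping classes act on it continuously, so Brouwer's fixed point theorem applies. One would like to know for which Thurston maps the same approach is available.

\medskip
\noindent\textbf{Extension problem.} \emph{For which Thurston maps does $\sigma_{f,A}$ extend to a continuous self-map of $\Tbar_A$?}
\medskip

The closest earlier work is that of Selinger \cite{Sel12}. He constructed Thurston maps for which there is no such extension. He also pointed out two families for which there is one: maps with constant pullback map, first found by McMullen (see \cite{BEKP09}), and Latt\`es maps with four marked points, whose pullback maps are automorphisms of the disk. In the same paper he showed that, in finite degree, $\sigma_{f,A}$ always extends to the augmented Teichm\"uller space, which is not compact. The resulting action on curves was studied in \cite{KPS16}. More recently, Kahn and Park \cite{KP26} noted that puncture-forgetting maps do not extend continuously to the Thurston boundary. They constructed a semi-continuous substitute on measured foliations and applied it to pullback maps. To our knowledge, it has remained unknown whether the two families above are the only ones, and the case of infinite degree has not been studied.

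\subsection{Main results}

A \emph{$(2,2,2,2)$-map} is a Thurston map of finite degree whose postcritical set $P_f$ has four points and whose critical points are all simple and lie outside $P_f$. The \emph{cluster set} of $\sigma_{f,A}$ at a boundary point $p$ is the set of all limits in $\Tbar_A$ of sequences $\sigma_{f,A}(x_k)$, where $x_k\in\T_A$ and $x_k\to p$. Since $\T_A$ is a point for $|A|=3$, we always assume that $|A|\geq4$.

\begin{maintheorem}\label{main A}
Let $(f,A)$ be a Thurston map of finite or infinite degree.
\begin{enumerate}
\item\label{it: five} If $|A|\geq5$, then $\sigma_{f,A}$ extends continuously to $\Tbar_A$ if and only if it is constant.
\item\label{it: four} If $|A|=4$ and $f$ has finite degree, then $\sigma_{f,A}$ extends continuously to $\Tbar_A$ if and only if it is constant or $f$ is a $(2,2,2,2)$-map.
\item\label{it: cluster} Suppose that $f$ has finite degree and is not a $(2,2,2,2)$-map with $A=P_f$. Then the cluster set of $\sigma_{f,A}$ at every boundary point is the closure of $\sigma_{f,A}(\T_A)$ in $\Tbar_A$.
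\end{enumerate}
\end{maintheorem}

This solves the extension problem for all maps of finite degree, and for all maps of infinite degree with $|A|\geq5$. In infinite degree the bound $|A|\geq5$ is sharp. Example~\ref{ex: weierstrass} gives a map of infinite degree with $|A|=4$ whose pullback map extends continuously and is neither constant nor an automorphism. We do not classify such maps.

Part of the obstruction is unrelated to dynamics. Let $S$ and $S'$ be surfaces of finite type, of any genus. We call a map $F\colon\T(S)\to\T(S')$ \emph{virtually equivariant} if there are a finite index subgroup $\Gamma$ of the mapping class group $\Mod(S)$ and a homomorphism $\rho\colon\Gamma\to\Mod(S')$ such that $F\circ h=\rho(h)\circ F$ for all $h\in\Gamma$. Pullback maps of finite degree have this property.

\begin{maintheorem}\label{main B}
Suppose that $\dim_\CC\T(S)\geq2$. Let $F\colon\T(S)\to\T(S')$ be a non-constant holomorphic map that extends to a continuous map $\Tbar(S)\to\Tbar(S')$. Then
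\begin{enumerate}
\item\label{it: proper} $F$ is proper;
\item\label{it: isometry} if $F$ is virtually equivariant, then $F$ is an isometric embedding for the Teichm\"uller metrics.
\end{enumerate}
\end{maintheorem}

By a theorem of Benirschke and Serv\'an \cite{BS24}, every holomorphic isometric embedding as in item \eqref{it: isometry} is obtained by lifting complex structures to a branched cover. Item \eqref{it: proper} implies that every function that is continuous on $\Tbar(S)$ and holomorphic on $\T(S)$ is constant; see Corollary~\ref{cor: consequences}, which also treats skinning maps. In particular, no embedding of $\T(S)$ as a bounded domain induces the Thurston compactification. For Bers embeddings, the incompatibility of the two boundaries goes back to Kerckhoff and Thurston \cite{KT90}, who also detected it by iterating Dehn twists.

\subsubsection{Strategy of proof}

Let $\gamma$ and $\gamma'$ be disjoint curves, and let $T$ be the product of the Dehn twists about them. The orbit $T^kx$ converges in $\Tbar(S)$, and its limit depends only on one real number, the ratio of the lengths of $\gamma$ and $\gamma'$ on $x$. If $F$ extends continuously and the limit of $F\circ T^k$ takes values in $\T(S')$, then this limit is a holomorphic map that factors through a real function. It is therefore constant, and $F$ takes the same value at $\gamma$ and at $\gamma'$. Since the curve graph is connected, we obtain item \eqref{it: proper} of Main Theorem~\ref{main B}. For item \eqref{it: isometry}, we compare the same limits with the limits of the twists $\rho(T^k)$.

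It remains to prove the following statement, which involves no assumption on boundary behavior.

\begin{proposition}\label{prop: not proper}
If $(f,A)$ is a Thurston map of finite or infinite degree with $|A|\geq5$, then $\sigma_{f,A}$ is not proper.
\end{proposition}

A proper holomorphic self-map of $\T_A$ shortens a geodesic ray by a bounded total amount (Proposition~\ref{prop: radial}). On the other hand, in the direction of a quadratic differential with at least five poles, one at each marked point, the pullback map contracts by a factor that does not depend on the covering or on its degree (Proposition~\ref{prop: contraction}). The two estimates contradict each other along the axis of a suitable pseudo-Anosov mapping class.

\subsection{Organization of the paper}

Section~\ref{sec: background} collects the facts that we use about Teichm\"uller spaces and pullback maps. In Section~\ref{sec: holomorphic maps}, we prove Main Theorem~\ref{main B} and the estimate for proper maps. Section~\ref{sec: pullback} deals with pullback maps. We prove Proposition~\ref{prop: not proper} in Section~\ref{subsec: contraction} and Main Theorem~\ref{main A} in Section~\ref{subsec: extension}.

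\section{Background}\label{sec: background}

\subsection{Notation and basic concepts}

We write $\D$, $\HH$, and $\Chat$ for the unit disk, the upper half-plane, and the Riemann sphere. A \emph{surface} $S$ is a closed connected oriented surface with finitely many points removed, such that $\chi(S)<0$. A \emph{curve} is the isotopy class of a simple closed curve that bounds neither a disk nor a once-punctured disk. The geometric intersection number is denoted by $i(\cdot,\cdot)$, and the Dehn twist about $\gamma$ by $T_\gamma$. A \emph{multitwist} is a product of powers of Dehn twists about distinct disjoint curves. It determines its non-zero exponents and the corresponding curves.

For a finite set $B\subset\Chat$, we let $Q(B)$ be the space of integrable holomorphic quadratic differentials on $\Chat-B$, with the norm $\|q\|=\int|q|$. Its elements have at most simple poles at the points of $B$.

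\subsection{Teichm\"uller spaces}

We equip $\T(S)$ with the Teichm\"uller metric $d_T$, which is one half of the logarithm of the least quasiconformal dilatation. The hyperbolic length of a curve $\gamma$ on $x\in\T(S)$ is denoted by $\ell_\gamma(x)$, so that $\ell_{h\gamma}(hx)=\ell_\gamma(x)$ for $h\in\Mod(S)$. Where no other reference is given, the facts below can be found in \cite{Hub06}, \cite{FM12}, or \cite{FLP12}.

\begin{enumerate}[label=(T\arabic*)]
\item\label{T: bers} $\T(S)$ is biholomorphic to a bounded domain, and holomorphic maps between Teichm\"uller spaces are $1$-Lipschitz. Closed balls are compact, and $\Mod(S)$ acts properly discontinuously by holomorphic isometries.

\item\label{T: disks} For all $o,y\in\T(S)$ there is a holomorphic map $\iota\colon\D\to\T(S)$ whose image contains $y$ and which satisfies $\tanh d_T(o,\iota(\zeta))=|\zeta|$.

\item\label{T: green} The function $x\mapsto\log\tanh d_T(o,x)$ is plurisubharmonic \cite{Kru92}, \cite{Miy19}.

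\item\label{T: length} For each curve $\gamma$ and each $o\in\T(S)$ there is a constant $C$ with $\ell_\gamma(x)\leq Ce^{d_T(o,x)}$ for all $x$. Indeed, $\ell_\gamma^2$ is at most $2\pi|\chi(S)|$ times the extremal length of $\gamma$, and extremal length changes by a factor of at most $e^{2d_T}$.

\item\label{T: graph} If $\dim_\CC\T(S)\geq2$, then any two curves are joined by a chain of curves in which consecutive terms are distinct and disjoint. If $\gamma$ and $\gamma'$ are distinct and disjoint, then $\ell_\gamma/\ell_{\gamma'}\colon\T(S)\to(0,\infty)$ is a smooth surjective submersion, as one sees in Fenchel--Nielsen coordinates.

\item\label{T: pA} A pseudo-Anosov class $\Psi$ with stretch factor $\lambda$ translates a geodesic, its \emph{axis}, by $\log\lambda$. For all $\gamma$ and $x$, the sequence $\lambda^{-k}\ell_\gamma(\Psi^kx)$ has a positive limit.

\item\label{T: dense} Every geodesic segment is a limit of segments of pseudo-Anosov axes. Indeed, quadratic differentials are parametrized by filling pairs of measured foliations \cite{GM91}, so those whose two foliations are weighted curves $\alpha$ and $\beta$ are dense. By Thurston's construction \cite[Section~14.1]{FM12}, the geodesic of such a differential is the limit of the axes of $T_\alpha^kT_\beta^{-k}$.
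\end{enumerate}

\subsection{Thurston compactification}\label{subsec: compactification}

Let $\ML(S)$ be the space of compactly supported measured laminations and $\PML(S)$ its projectivization. We identify $x\in\T(S)$ with the projective class of the function $\alpha\mapsto\ell_\alpha(x)$ on the set of curves, and $[\nu]\in\PML(S)$ with the projective class of $\alpha\mapsto i(\nu,\alpha)$. This makes
$$\Tbar(S):=\T(S)\sqcup\PML(S)$$
a closed ball with interior $\T(S)$. When $\dim_\CC\T(S)=1$, it is the usual closed disk. Curves are dense in $\PML(S)$. If $\Psi$ is pseudo-Anosov, then $\Psi^kx$ converges to a point $\Psi^+\in\PML(S)$ that does not depend on $x$, and $T_\gamma^k\Psi^+\to[\gamma]$ for every curve $\gamma$; see \cite{FLP12}.

For multitwists, the limit does depend on the starting point. We recall the standard computation.

\begin{lemma}\label{lem: twist}
Let $T=\prod_jT_{\delta_j}^{a_j}$ be a non-trivial multitwist. Then for every $x\in\T(S)$,
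$$\lim_{k\to\infty}T^kx=\Big[\sum_j|a_j|\,\ell_{\delta_j}(x)\,\delta_j\Big].$$
\end{lemma}

\begin{proof}
For curves $\alpha$ and $\beta$, the difference between $i(T^{-k}\alpha,\beta)$ and $k\sum_j|a_j|\,i(\alpha,\delta_j)\,i(\delta_j,\beta)$ is bounded in $k$ \cite[Lemma~4.2]{Iva92}. Hence $\frac1kT^{-k}\alpha\to\sum_j|a_j|\,i(\alpha,\delta_j)\,\delta_j$ in $\ML(S)$. Length is continuous and homogeneous on $\ML(S)$, so
\[
\frac1k\,\ell_\alpha(T^kx)=\frac1k\,\ell_{T^{-k}\alpha}(x)\longrightarrow\sum_j|a_j|\,\ell_{\delta_j}(x)\,i(\delta_j,\alpha).\qedhere
\]
\end{proof}

\subsection{Thurston maps and pullback maps}\label{subsec: thurston maps}

To treat finite and infinite degree together, we use the framework of \cite[Section~2]{Pro24}.

\begin{definition}
Let $E\subset\Chat$ be a closed countable set, possibly empty, and let $g\colon\Chat-E\to\Chat$ be a holomorphic map that is neither constant nor injective and does not extend holomorphically to a neighborhood of any point of $E$. Let $f=\varphi^{-1}\circ g\circ\psi$, where $\varphi,\psi\colon S^2\to\Chat$ are orientation-preserving homeomorphisms. The pair $(f,A)$ is a \emph{Thurston map} if $A\subset S^2$ is a finite set such that $f$ is a covering over $S^2-A$, and $f(a)\in A$ for every $a\in A$ at which $f$ is defined.
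\end{definition}

The degree of $f$ is finite exactly when $E=\emptyset$. Points of $\T_A:=\T(S^2-A)$ are represented by orientation-preserving homeomorphisms $\varphi\colon S^2\to\Chat$, up to isotopy relative to $A$ and post-composition with M\"obius transformations. For every such $\varphi$ there is an orientation-preserving homeomorphism $\psi\colon S^2\to\Chat$ for which $g=\varphi\circ f\circ\psi^{-1}$ is holomorphic. The rule $\sigma_{f,A}([\varphi]):=[\psi]$ defines a holomorphic self-map of $\T_A$; see \cite{DH93} for finite degree and \cite[Section~2.5]{Pro24} in general.

Put $B:=\varphi(A)$, $B':=\psi(A)$, and $W:=g^{-1}(\Chat-B)$. The complement of $W$ is closed and countable, and it contains $B'$. Thus $W$ is connected and $g\colon W\to\Chat-B$ is a covering of degree at least two.

A tangent vector at $[\varphi]$ is represented by a Beltrami form $\mu$, and its norm is the maximum of $\re\int q\mu$ over the unit sphere of $Q(B)$. Unit tangent vectors to geodesics have the form $\overline{q_0}/|q_0|$ with $q_0\in Q(B)$. By definition, $\sigma_{f,A}$ sends the complex structure with Beltrami form $t\mu$ to the one with Beltrami form $t\,g^*\mu$. Therefore,
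\begin{equation}\label{eq: derivative}
\|d\sigma_{f,A}(\mu)\|=\max\Big\{\re\int_Wq\,g^*\mu\;:\;q\in Q(B'),\ \|q\|=1\Big\}.
\end{equation}
Summing $q$ over the inverse branches of $g$ gives the push-forward $g_*q\in Q(B)$, and $\int q\,g^*\mu=\int(g_*q)\,\mu$.

Suppose now that $f$ has finite degree. Consider the mapping classes $h$ that fix $A$ pointwise and satisfy $h\circ f=f\circ\widetilde h$ for a homeomorphism $\widetilde h$ that also fixes $A$ pointwise. They form a finite index subgroup $\Gamma_f$ of $\Mod(S^2-A)$. The map $\rho_f(h):=\widetilde h$ is a homomorphism, and
\begin{equation}\label{eq: equivariance}
\sigma_{f,A}\circ h=\rho_f(h)\circ\sigma_{f,A};
\end{equation}
see \cite{KPS16}. If $k$ is divisible by the degree $d_\delta$ of $f$ on each component $\delta$ of $f^{-1}(\gamma)$, then $T_\gamma^k\in\Gamma_f$ and $\rho_f(T_\gamma^k)=\prod_\delta T_\delta^{k/d_\delta}$. Here only the \emph{essential} components contribute, that is, those with at least two points of $A$ on each side.

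\section{Holomorphic maps between Teichm\"uller spaces}\label{sec: holomorphic maps}

In Sections~\ref{subsec: interior} and \ref{subsec: equivariant}, we assume that $\dim_\CC\T(S)\geq2$ and that $F\colon\T(S)\to\T(S')$ is a holomorphic map with a continuous extension $\overline F\colon\Tbar(S)\to\Tbar(S')$.

\subsection{Boundary values in the interior}\label{subsec: interior}

\begin{proof}[Proof of item \eqref{it: proper} of Main Theorem~\ref{main B}]
We suppose that $F$ is not proper and show that it is constant. Some sequence leaves every compact subset of $\T(S)$ while its image stays in a compact subset of $\T(S')$. Hence the set
$$U:=\{p\in\PML(S):\overline F(p)\in\T(S')\}$$
is non-empty. It is open in $\PML(S)$, so it contains a curve.

\begin{claim}
If $[\gamma]\in U$ and $\gamma'$ is distinct and disjoint from $\gamma$, then $\overline F([\gamma'])=\overline F([\gamma])$.
\end{claim}

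\begin{subproof}
Put $T:=T_\gamma T_{\gamma'}$ and $r:=\ell_\gamma/\ell_{\gamma'}$. By Lemma~\ref{lem: twist}, the maps $F\circ T^k$ converge pointwise to
$$G(x):=\overline F\big([r(x)\gamma+\gamma']\big).$$
Choose $x_0$ with $r(x_0)$ so large that $[r(x_0)\gamma+\gamma']\in U$. Then the sequence $F(T^kx_0)$ is bounded in $\T(S')$. Since the maps $F\circ T^k$ are $1$-Lipschitz, $G$ takes all its values in $\T(S')$ and the convergence is locally uniform. Thus $G$ is holomorphic.

At every point, the complex linear map $dG$ vanishes on the real hyperplane $\ker dr$. This hyperplane spans the tangent space over $\CC$, so $dG=0$ and $G$ is constant. As $r$ is surjective, $\overline F([u\gamma+\gamma'])$ does not depend on $u\in(0,\infty)$. We conclude by letting $u\to0$ and $u\to\infty$.
\end{subproof}

By \ref{T: graph}, the map $\overline F$ takes the same value $y\in\T(S')$ at all curves, and hence on all of $\PML(S)$. Regard $\T(S')$ as a bounded domain. Each coordinate of $\overline F-y$ is then continuous on the compact space $\Tbar(S)$, holomorphic on $\T(S)$, and zero on $\PML(S)$. By the maximum principle, $F$ is constant.
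\end{proof}

\begin{corollary}\label{cor: consequences}
Suppose that $\dim_\CC\T(S)\geq2$.
\begin{enumerate}
\item Every continuous function $\Tbar(S)\to\CC$ that is holomorphic on $\T(S)$ is constant.
\item If $\dim_\CC\T(S')<\dim_\CC\T(S)$, then no non-constant holomorphic map $\T(S)\to\T(S')$ extends continuously to the Thurston compactifications.
\item The skinning map of a compact orientable acylindrical hyperbolizable $3$-manifold with incompressible boundary $S$ does not extend continuously to the Thurston compactifications.
\end{enumerate}
\end{corollary}

\begin{proof}
After scaling, the function in (1) takes values in a compact subset of $\D$, which is a Teichm\"uller space. So it is not proper. In (2), the fibers of a proper map would be compact analytic subsets of a bounded domain, hence finite, and this contradicts the assumption on dimensions. The skinning map in (3) is holomorphic, has bounded image by Thurston's theorem (see \cite{Ken10}), and is not constant \cite{DK09}. In each case, item \eqref{it: proper} of Main Theorem~\ref{main B} applies.
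\end{proof}

\subsection{Equivariant maps}\label{subsec: equivariant}

\begin{proof}[Proof of item \eqref{it: isometry} of Main Theorem~\ref{main B}]
Let $\rho\colon\Gamma\to\Mod(S')$ be the associated homomorphism. By item \eqref{it: proper}, the fibers of $F$ are compact. They are invariant under $\ker\rho$, so $\ker\rho$ is finite.

Let $\gamma$ be a curve on $S$, and let $T\in\Gamma$ be a positive power of $T_\gamma$. Making $\gamma$ short shows that $\inf_xd_T(x,Tx)=0$. Since $F$ is $1$-Lipschitz, the same holds for $\rho(T)$. By \ref{T: length}, no curve grows exponentially in length under iteration of $\rho(T)$, so the Nielsen--Thurston decomposition of $\rho(T)$ has no pseudo-Anosov piece. Thus some power of $\rho(T)$ is a multitwist, which is non-trivial because $\ker\rho$ is finite. Let $D(\gamma)$ be the set of its twisting curves. This set does not depend on the chosen powers, and $D(h\gamma)=\rho(h)D(\gamma)$ for $h\in\Gamma$. For $\delta\in D(\gamma)$, define
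$$H_{\gamma,\delta}(x):=\ell_\delta(F(x))/\ell_\gamma(x).$$

\begin{claimone}
All the functions $H_{\gamma,\delta}$ are constant multiples of one positive function $H$.
\end{claimone}

\begin{subproof}
Let $\gamma$ and $\gamma'$ be distinct and disjoint, and put $r:=\ell_\gamma/\ell_{\gamma'}$. Choose $k\geq1$ such that $T_\gamma^k$ and $T_{\gamma'}^k$ lie in $\Gamma$ and their images are multitwists. These images commute, so a power of each fixes the twisting curves of the other. Hence the curves of $D:=D(\gamma)\cup D(\gamma')$ are pairwise disjoint. Write
$$\rho(T_\gamma^k)=\prod_{\delta\in D}T_\delta^{w_\delta},\qquad\rho(T_{\gamma'}^k)=\prod_{\delta\in D}T_\delta^{w'_\delta},\qquad v_\delta:=(w_\delta,w_\delta')\neq0.$$
The vectors $v_\delta$ span $\R^2$, since otherwise $\ker\rho$ would contain a non-trivial multitwist about $\gamma$ and $\gamma'$.

Let $s=a/b$ with positive integers $a$ and $b$. Applying Lemma~\ref{lem: twist} to $T_\gamma^{ka}T_{\gamma'}^{kb}$ and to its image under $\rho$, we get
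\begin{equation}\label{eq: edge}
\overline F\big([s\,r(x)\gamma+\gamma']\big)=\Big[\sum_{\delta\in D}|w_\delta s+w'_\delta|\,\ell_\delta(F(x))\,\delta\Big].
\end{equation}
Take $\delta,\delta'\in D$ such that $v_\delta$ and $v_{\delta'}$ are linearly independent, and put
$$M(s):=\frac{w_\delta s+w'_\delta}{w_{\delta'}s+w'_{\delta'}},\qquad R(x):=\frac{\ell_\delta(F(x))}{\ell_{\delta'}(F(x))}.$$
By \eqref{eq: edge}, the quantity $|M(s)|R(x)$ depends only on $s\,r(x)$. Choose $x_1$ and $x_2$ with $r(x_2)=2r(x_1)$. Then $M(2s)^2R(x_1)^2=M(s)^2R(x_2)^2$ for all rational $s>0$, and hence identically. So the zero and the pole of the M\"obius transformation $M$ are fixed by $s\mapsto2s$. This means that $v_\delta$ and $v_{\delta'}$ lie on the coordinate axes. Every $v_\delta$ belongs to some independent pair, so $D(\gamma)\cap D(\gamma')=\emptyset$.

Now take any $\delta\in D(\gamma)$ and $\delta'\in D(\gamma')$. Then $M(s)$ is a non-zero multiple of $s$, so $sR(x)$ depends only on $s\,r(x)$. It follows that $R/r$ takes the same value at $x$ and at $x_1$ whenever $r(x)/r(x_1)$ is rational. Such points $x$ are dense, so $R/r=H_{\gamma,\delta}/H_{\gamma',\delta'}$ is constant. The claim now follows from \ref{T: graph}.
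\end{subproof}

We have $H_{h\gamma,\rho(h)\delta}\circ h=H_{\gamma,\delta}$ for $h\in\Gamma$. Therefore, $H\circ h=\kappa(h)H$ for a homomorphism $\kappa\colon\Gamma\to(0,\infty)$.

\begin{claimtwo}
$F$ is isometric on the axis of every pseudo-Anosov class $\Psi$.
\end{claimtwo}

\begin{subproof}
After replacing $\Psi$ by a positive or negative power, we may assume that $\Psi\in\Gamma$ and $\kappa(\Psi)\geq1$. Let $\lambda$ be its stretch factor, let $x$ lie on the axis, and fix $\gamma$ and $\delta\in D(\gamma)$. By \ref{T: pA}, there is $c>0$ such that
$$\ell_\delta(F(\Psi^kx))=\kappa(\Psi)^kH_{\gamma,\delta}(x)\,\ell_\gamma(\Psi^kx)\geq c\lambda^k\qquad(k\geq1).$$
By \ref{T: length}, we get $d_T(F(x),F(\Psi^kx))\geq k\log\lambda-C$ for some constant $C$. Equivariance and the triangle inequality then give
$$j\,d_T(F(x),F(\Psi^kx))\geq d_T(F(x),F(\Psi^{jk}x))\geq jk\log\lambda-C.$$
Letting $j\to\infty$, we see that $d_T(F(x),F(\Psi^kx))\geq d_T(x,\Psi^kx)$. As $F$ is $1$-Lipschitz, it is isometric on the segment from $x$ to $\Psi^kx$. Any two points of the axis lie in such a segment.
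\end{subproof}

By \ref{T: dense} and continuity, $F$ preserves all distances.
\end{proof}

\subsection{Proper maps}

The next proof is the classical Hopf lemma argument for proper holomorphic maps, applied to the function in \ref{T: green}.

\begin{proposition}\label{prop: radial}
Let $F\colon\T(S)\to\T(S)$ be a proper holomorphic map, and let $o\in\T(S)$. Then there is a constant $C$ such that
$$d_T(F(o),F(x))\geq d_T(o,x)-C\qquad\text{for all }x\in\T(S).$$
\end{proposition}

\begin{proof}
A proper holomorphic self-map of a bounded domain is surjective and has finite fibers. The maximum of a plurisubharmonic function over the fibers of such a map is plurisubharmonic \cite[Section~2.9]{Kli91}. By \ref{T: green},
$$v(y):=\max\{\log\tanh d_T(o,x):F(x)=y\}$$
is therefore a negative plurisubharmonic function. By upper semi-continuity, there is $m>0$ such that $v\leq-m$ on the compact ball $K:=\{y:\tanh d_T(F(o),y)\leq1/2\}$.

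Let $\iota$ be a disk centered at $F(o)$ as in \ref{T: disks}. The maximum principle on the annulus $1/2<|\zeta|<1$ gives $v(\iota(\zeta))\leq m\log|\zeta|/\log2$. Hence, whenever $F(x)\notin K$,
$$-\log\tanh d_T(o,x)\geq-v(F(x))\geq\frac{m}{\log2}\big(-\log\tanh d_T(F(o),F(x))\big).$$
If $\tanh t\geq1/2$, then $2e^{-2t}\leq-\log\tanh t\leq3e^{-2t}$. This applies to both distances, since $F$ is $1$-Lipschitz, and proves the estimate outside $F^{-1}(K)$. The set $F^{-1}(K)$ is compact, so we can enlarge $C$ to cover it.
\end{proof}

\section{Pullback maps near infinity}\label{sec: pullback}

\subsection{Planar coverings}\label{subsec: planar}

Fix a set $B\subset\Chat$ with $n\geq5$ points and a differential $q_0\in Q(B)$ that has a pole at every point of $B$. Let $X:=\Chat-B$, let $Z$ be the set of zeros of $q_0$, and fix $z_0\in X-Z$. For each $b\in B$, choose a closed Jordan region $D_b$ with piecewise smooth boundary such that $b$ is an interior point of $D_b$, $z_0\in\partial D_b$, and $D_b\cap Z=\emptyset$. We require that these regions meet each other only at $z_0$. Then $\Omega:=\Chat-\bigcup_bD_b$ is a simply connected domain in $X$, and the loops $\partial D_b$ generate $\pi_1(X,z_0)$.

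We consider triples $(W,g,B')$ with the following properties:
\begin{itemize}
\item $W\subset\Chat$ is an open set with countable complement;
\item $g\colon W\to X$ is a holomorphic covering of degree at least two, possibly infinite;
\item $B'\subset\Chat-W$ has at most $n$ points.
\end{itemize}

For such a triple, $\Gr:=g^{-1}(\bigcup_b\partial D_b)$ is a connected planar graph with vertex set $\Sigma:=g^{-1}(z_0)$. For each $s\in\Sigma$ and $b\in B$ it has an edge $(s,b)$, the lift of $\partial D_b$ that starts at $s$. We denote the endpoint of this edge by $s\cdot b$.

If $s\cdot b=s$, we call the edge $(s,b)$ a \emph{loop}. In this case $g$ has a univalent inverse branch on $D_b-\{b\}$ that sends $z_0$ to $s$. This branch extends univalently over $b$, and its value at $b$ is the \emph{center} of the loop. Distinct loops have distinct centers. We call a loop \emph{free} if its center is not in $B'$. All but at most $n$ loops are free.

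\begin{lemma}\label{lem: isoperimetric}
Let $V\subset\Sigma$ be a finite set. Let $e(V)$ be the number of edges with exactly one endpoint in $V$, and $l(V)$ the number of free loops based in $V$. Then
$$|V|\leq6e(V)+2l(V).$$
\end{lemma}

\begin{proof}
Write $e:=e(V)$ and $l:=l(V)$. If $|V|=1$, then $e\geq1$, because $\Gr$ is connected and has at least two vertices. So we may assume that $|V|\geq2$.

Let $\Gr_V$ be the subgraph formed by $V$ and all edges with both endpoints in $V$. Every vertex of $\Gr$ has valence $2n$, so $\Gr_V$ has $n|V|-e/2$ edges. By Euler's formula, the number of its faces, that is, of the components of $\Chat-\Gr_V$, is at least
$$2+(n-1)|V|-e/2.$$

We now bound this number from above. Since $\Gr$ is connected, a face that meets $\Gr$ contains the interior of an edge with exactly one endpoint in $V$. There are at most $e$ such faces.

Let $\Phi$ be a face disjoint from $\Gr$. The set $\Phi\cap W$ is connected, because $\Chat-W$ is closed and countable. It is therefore a component of $W-\Gr$, and all edges adjacent to it belong to $\Gr_V$. There are two cases.
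\begin{itemize}
\item $\Phi\cap W$ is a component of $g^{-1}(\Omega)$. Fix $b_0\in B$. Each such component is adjacent to an edge $(s,b_0)$, and each edge is adjacent to only one component of $g^{-1}(\Omega)$. So there are at most $|V|$ faces of this kind.
\item $\Phi\cap W$ covers the punctured interior of some $D_b$. Then it corresponds to an orbit of the permutation $s\mapsto s\cdot b$ that is contained in $V$. Orbits with one element are loops. Summing over $b$, we find at most $(n|V|+l+n)/2$ faces of this kind.
\end{itemize}
Altogether,
$$2+(n-1)|V|-\frac e2\leq e+|V|+\frac{n|V|+l+n}{2},$$
which is equivalent to $(n-4)(|V|-1)\leq3e+l$. The lemma follows, since $n\geq5$ and $|V|\leq2(|V|-1)$.
\end{proof}

\subsection{Uniform contraction}\label{subsec: contraction}

We keep the notation of Section~\ref{subsec: planar} and put $\mu:=\overline{q_0}/|q_0|$. The idea of deriving contraction from an isoperimetric inequality for the graph of a covering is due to McMullen \cite{McM89}. We combine it with a quantitative form of the count of poles in \cite{DH93}.

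\begin{proposition}\label{prop: contraction}
There is $\varepsilon>0$, depending only on $B$ and $q_0$, such that
$$\re\int_Wq\,g^*\mu\leq1-\varepsilon$$
for every triple $(W,g,B')$ as above and every $q\in Q(B')$ with $\|q\|=1$.
\end{proposition}

\begin{proof}
The constants $C_1,C_2,\dots$ below do not depend on $(W,g,B')$ or on $q$. The function $u:=q/g^*q_0$ is holomorphic on $W-g^{-1}(Z)$. We have $\int_W|u|\,|g^*q_0|=1$ and
$$\eta:=1-\re\int_Wq\,g^*\mu=\int_W(|u|-\re u)\,|g^*q_0|.$$
We must bound $\eta$ from below, so we may assume that $\eta\leq1/2$. Since $(\im u)^2\leq2|u|(|u|-\re u)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq: imaginary}
\int_W|\im u|\,|g^*q_0|\leq\sqrt{2\eta}.
\end{equation}

Let $p\colon\D\to X-Z$ be a holomorphic universal covering with $p(0)=z_0$. For $s\in\Sigma$, let $p_s\colon\D\to W$ be the lift of $p$ with $p_s(0)=s$, and put $u_s:=u\circ p_s$. Choose a closed disk $K\subset\D$ centered at $0$ that contains the lifts of all the loops $\partial D_b$ starting at $0$, and that is so large that
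\begin{equation}\label{eq: mass}
\int_{p(K)}|q'|\geq\frac12\|q'\|\qquad\text{for all }q'\in Q(B).
\end{equation}
This is possible because $Q(B)$ is finite-dimensional. Let $K'\subset\D$ be a larger concentric closed disk.

For each $z\in\D$, the map $s\mapsto p_s(z)$ is a bijection from $\Sigma$ to $g^{-1}(p(z))$. On $K'$, the map $p$ has bounded multiplicity and $|p^*q_0|$ is comparable to the Euclidean area element. Hence every measurable function $v\geq0$ on $W$ satisfies
\begin{equation}\label{eq: transfer}
\frac1{C_1}\int_{g^{-1}(p(K))}v\,|g^*q_0|\leq\sum_s\int_Kv\circ p_s\leq\sum_s\int_{K'}v\circ p_s\leq C_1\int_Wv\,|g^*q_0|,
\end{equation}
where the integrals over $K$ and $K'$ are taken with respect to Euclidean area. Define
$$m_s:=|u(s)|=|u_s(0)|,\qquad\omega_s:=\max_K|u_s-u_s(0)|.$$
The mean value inequality and \eqref{eq: transfer} show that $\sum_sm_s<\infty$. The interior gradient estimate for the harmonic function $\im u_s$ gives $\omega_s\leq C_2\int_{K'}|\im u_s|$. By \eqref{eq: imaginary} and \eqref{eq: transfer},
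\begin{equation}\label{eq: oscillation}
\sum_s\omega_s\leq C_3\sqrt\eta.
\end{equation}
Next, $\|g_*q\|\geq\re\int(g_*q)\,\mu=1-\eta\geq1/2$. So \eqref{eq: mass} and \eqref{eq: transfer} yield
\begin{equation}\label{eq: lower}
\frac14\leq\int_{p(K)}|g_*q|\leq\int_{g^{-1}(p(K))}|u|\,|g^*q_0|\leq C_4\sum_s(m_s+\omega_s).
\end{equation}

\begin{claim}
$\sum_sm_s\leq8n\sum_s\omega_s$.
\end{claim}

\begin{subproof}
Each edge $(s,b)$ lies in $p_s(K)$, so $|u-u(s)|\leq\omega_s$ along it. In particular, $|m_{s\cdot b}-m_s|\leq\omega_s$.

Suppose that $(s,b)$ is a free loop, and let $\beta\colon D_b\to\Chat$ be the corresponding inverse branch. The differential $\beta^*q$ is holomorphic on $D_b$, while $q_0$ has a pole at $b$ and no zero in $D_b$. Thus $u\circ\beta=\beta^*q/q_0$ is holomorphic on $D_b$ and vanishes at $b$. The maximum principle, applied to $u\circ\beta-u(s)$, gives $m_s\leq\omega_s$.

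For $t>0$, the set $V_t:=\{s:m_s>t\}$ is finite. We apply Lemma~\ref{lem: isoperimetric} to $V_t$ and integrate over $t$:
\[
\sum_sm_s\leq6\sum_{(s,b)}|m_{s\cdot b}-m_s|+2\sum_{(s,b)\text{ free loop}}m_s\leq8n\sum_s\omega_s.\qedhere
\]
\end{subproof}

Combining the claim with \eqref{eq: oscillation} and \eqref{eq: lower}, we obtain $1/4\leq(8n+1)C_3C_4\sqrt\eta$. This is the required lower bound for $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: not proper}]
Write $\sigma:=\sigma_{f,A}$ and $n:=|A|$. By the theorem of Masur and Smillie \cite{MS93}, there is a pseudo-Anosov class $\Psi$ of $S^2-A$ whose quadratic differential has simple poles at all $n$ points of $A$ and $n-4$ simple zeros. Let $\tau\colon\R\to\T_A$ be its axis, parametrized by arc length so that $\Psi\tau(t)=\tau(t+L)$ with $L>0$. Put
$$a(t):=1-\|d\sigma(\dot\tau(t))\|\geq0.$$

Suppose that $\sigma$ is proper. By Proposition~\ref{prop: radial}, for all $R>0$,
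$$\int_0^Ra(t)\,dt\leq R-d_T\big(\sigma(\tau(0)),\sigma(\tau(R))\big)\leq C.$$
Hence $\int_0^L\sum_{k\geq0}a(t+kL)\,dt<\infty$, and there is $t_0$ such that $a(t_0+kL)\to0$ as $k\to\infty$.

The points $\tau(t_0+kL)=\Psi^k\tau(t_0)$ differ only in their markings. We can therefore represent them by homeomorphisms $\varphi_k$ for which $B=\varphi_k(A)$ does not depend on $k$, and for which all the vectors $\dot\tau(t_0+kL)$ are given by the same form $\overline{q_0}/|q_0|$. Here $q_0\in Q(B)$ has a pole at every point of $B$. By Section~\ref{subsec: thurston maps}, each $\varphi_k$ gives a triple $(W_k,g_k,B'_k)$ as in Section~\ref{subsec: planar}. Now \eqref{eq: derivative} and Proposition~\ref{prop: contraction} show that $a(t_0+kL)\geq\varepsilon$ for all $k$, a contradiction.
\end{proof}

\subsection{Finite degree maps}

For four marked points, properness singles out the classical case of equality from \cite{DH93}.

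\begin{proposition}\label{prop: four points}
Let $(f,A)$ be a Thurston map of finite degree with $|A|=4$. If $\sigma_{f,A}$ is proper, then $f$ is a $(2,2,2,2)$-map.
\end{proposition}

\begin{proof}
Identify $\T_A$ with $\D$. Then $\sigma_{f,A}$ is a finite Blaschke product. Its critical set is finite, and it is $\Gamma_f$-invariant by \eqref{eq: equivariance}. All $\Gamma_f$-orbits are infinite, so this set is empty and $\sigma_{f,A}$ is an automorphism.

In the notation of Section~\ref{subsec: thurston maps}, it follows that $\|g_*q\|=\|q\|$ for a non-zero $q\in Q(B')$. So all terms of the sum that defines $g_*q$ have the same argument. The meromorphic function $q/g^*(g_*q)$ is then real-valued, and hence constant. Both $q$ and $g_*q$ have four simple poles and no zeros. A simple pole pulls back to a point of order $m-2$ at a preimage of local degree $m$. Therefore, $f$ has local degree $1$ at the points of $A$ and local degree $2$ at the points of $f^{-1}(A)-A$.

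It remains to see that $A=P_f$. Every point of $A-P_f$ has $\deg(f)$ preimages, none of them critical. By the above, they all lie in $A$, and hence in $A-P_f$. Since $\deg(f)\geq2$, the set $A-P_f$ is empty.
\end{proof}

\begin{proposition}\label{prop: fibers}
Let $(f,A)$ be a Thurston map of finite degree. If $\sigma_{f,A}$ is not proper, then each of its non-empty fibers accumulates at every point of the Thurston boundary.
\end{proposition}

\begin{proof}
Write $\sigma:=\sigma_{f,A}$ and $N:=\ker\rho_f$.

\begin{claim}
The group $N$ is infinite.
\end{claim}

\begin{subproof}
If some curve $\gamma$ has no essential preimage, then $N$ contains a positive power of $T_\gamma$. So assume that every curve $\gamma$ has an essential preimage $\delta$. By the Schwarz lemma, $\ell_\delta(\sigma(x))\leq\deg(f)\,\ell_\gamma(x)$.

Let $(x_k)$ leave every compact set while $(\sigma(x_k))$ stays bounded. The last inequality shows that the lengths of all curves on the surfaces $x_k$ have a positive lower bound. By Mumford's compactness theorem, $x_k=h_ky_k$ with $h_k\in\Gamma_f$ and $(y_k)$ bounded. The sequence $(h_k)$ takes infinitely many values. On the other hand, both $\sigma(y_k)$ and $\rho_f(h_k)\sigma(y_k)=\sigma(x_k)$ are bounded, so $(\rho_f(h_k))$ takes only finitely many values. Hence $N$ is infinite.
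\end{subproof}

An infinite normal subgroup of an irreducible subgroup of the mapping class group contains a pseudo-Anosov class \cite[Corollaries~7.13 and~7.14]{Iva92}. The group $\Gamma_f$ has finite index, so it is irreducible, and $N$ contains a pseudo-Anosov class $\Psi$.

Let $x\in\T_A$. The fiber through $x$ contains the points $h\Psi^kh^{-1}x$ for all $h\in\Gamma_f$, so it accumulates at $h\Psi^+$. Taking for $h$ high powers of a Dehn twist, we see from Section~\ref{subsec: compactification} that the fiber accumulates at every curve. Curves are dense in the boundary, and the proposition follows.
\end{proof}

\subsection{Extension problem}\label{subsec: extension}

\begin{proof}[Proof of Main Theorem~\ref{main A}]
Constant maps extend continuously. If $|A|\geq5$, then $\dim_\CC\T_A\geq2$, and $\sigma_{f,A}$ is not proper by Proposition~\ref{prop: not proper}. So item \eqref{it: five} follows from item \eqref{it: proper} of Main Theorem~\ref{main B}.

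Under the assumptions of item \eqref{it: cluster}, the map $\sigma_{f,A}$ is not proper, by Propositions~\ref{prop: not proper} and~\ref{prop: four points}. By Proposition~\ref{prop: fibers}, the cluster set at any boundary point contains $\sigma_{f,A}(\T_A)$. A cluster set is closed and lies in the closure of the image, so item \eqref{it: cluster} holds.

Finally, let $|A|=4$ and let $f$ have finite degree. If $f$ is a $(2,2,2,2)$-map, then $A=P_f$ and $\sigma_{f,A}$ is an automorphism of the disk \cite[Section~9]{DH93}, so it extends continuously. Otherwise item \eqref{it: cluster} applies. The cluster sets of a map that extends continuously are single points, so $\sigma_{f,A}$ extends only if it is constant. This proves item \eqref{it: four}.
\end{proof}

\begin{example}\label{ex: weierstrass}
We show that item \eqref{it: four} fails in infinite degree. Identify $S^2$ with $\Chat$. For $\tau\in\HH$, let $\wp_\tau$ be the Weierstrass function of the lattice $2\Z+2\tau\Z$, and let $A$ be the set of the four critical values of $\wp_i$. Choose an orientation-preserving homeomorphism $\theta$ of $\Chat$ with $\theta(A)=\{0,1,i,\infty\}$, and put $f:=\wp_i\circ\theta$. The points $0$, $1$, and $i$ are critical for $\wp_i$, so $(f,A)$ is a Thurston map of infinite degree.

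The real linear map $L_\tau$ with $L_\tau(1)=1$ and $L_\tau(i)=\tau$ descends to a homeomorphism $\varphi_\tau$ that satisfies $\varphi_\tau\circ\wp_i=\wp_\tau\circ L_\tau$. The map $\tau\mapsto[\varphi_\tau]$ is the standard identification of $\HH$ with $\T_A$. By definition, $\sigma_{f,A}([\varphi_\tau])=[L_\tau\circ\theta]$, and $L_\tau\circ\theta$ sends $A$ to $\{0,1,\tau,\infty\}$.

Thus $\sigma_{f,A}$ is a lift of the inclusion $\HH\to\CC-\{0,1\}$ to the universal covering $\T_A\to\CC-\{0,1\}$. In other words, it maps $\T_A$ conformally onto an ideal triangle. By Carath\'eodory's theorem it extends continuously to $\Tbar_A$, although it is neither constant nor proper.
\end{example}

\end{document}
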